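# Channels with cost constraints: the maximum code size to within a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum size of a code for a discrete memoryless channel under $k$ per-codeword cost constraints is found to within a constant factor. The result holds for every channel and every error probability in $(0,1)$, average or maximal, with no uniqueness, nonlattice or positive-dispersion assumption. The coefficient of $\log n$ is obtained by counting the additive statistics of the input and output that a good code cannot make fluctuate. At positive dispersion it is a multiple of $\frac14$ between $-\frac k2$ and $\frac12$, and for $k\ge1$ each such value occurs. At zero dispersion we also find the exact coefficient of $n^{1/3}$.

## I. Introduction

Let $M^\star(n,\epsilon,\beta)$ be the largest size of a code of blocklength $n$ and error probability $\epsilon$ whose codewords cost at most $\beta$ per letter. For a discrete memoryless channel (DMC), the work of Strassen [1], Hayashi [2] and Polyanskiy et al. [3] leads to the expansion

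$$\log M^\star(n,\epsilon,\beta)=nC(\beta)-\sqrt{nV(\beta)}\,Q^{-1}(\epsilon)+\theta(n).$$

Kostina and Verdú [4, Theorem 4] considered one active constraint and a unique capacity-achieving input distribution $P^\star$. If $V(\beta)>0$, they showed that

$$-\tfrac12(|\mathrm{supp}\,P^\star|-1)\log n+O(1)\le\theta(n)\le\tfrac12\log n+O(1).\tag{1}$$

If $V(\beta)=0$, their upper bound is $O(n^{1/3})$.

More is known in the absence of costs. At positive dispersion, the term $\frac12\log n$ is achievable for nonsingular channels [5] and cannot be exceeded [6]. Moulin [7] bounded the constant that follows it. Altuğ and Wagner [8] showed that symmetric singular channels have no logarithmic term, and Baghali Khanian et al. [9] removed the symmetry assumption for channels with a single positive dispersion. For the exotic channels of [3], the $n^{1/3}$ and $\log n$ terms were found by Fang and Song [10]; see [9] for maximal error and quantum outputs.

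Under input constraints, Moulin [11] obtained $\frac12\log n$ for constant composition codes subject to regularity conditions, and Tan and Tomamichel [12] obtained it for the Gaussian channel. Scarlett et al. [13] discovered two ways in which constant composition codes can fall short of this value, one related to feasibility decoding and one to sum channels. Converses for a single composition do not settle the cost-constrained problem, because a code may mix polynomially many compositions.

This paper determines $\theta(n)$ up to $O(1)$ for every DMC and any finite number of constraints. For one constraint and positive dispersion, (1) is replaced by

$$\theta(n)=\kappa\log n+O(1),\qquad \kappa\in\{-\tfrac12,-\tfrac14,0,\tfrac14,\tfrac12\},$$

with an explicit $\kappa$. All five values occur under the assumptions of [4].

Section II defines the statistics that determine $\kappa$. Section III records two nonasymptotic bounds. Section IV gives the expansion and examples. The longer proofs are in the appendices. Logarithms are natural.

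## II. Conserved statistics

Fix a channel $W$ with finite input alphabet $\mathcal A$ and finite output alphabet $\mathcal B$, in which every output can occur. Fix real cost functions $\mathsf b_1,\dots,\mathsf b_k$ and budgets $\beta=(\beta_1,\dots,\beta_k)$, where $k\ge0$. A word $x^n$ is *admissible* if $\sum_t\mathsf b_j(x_t)\le n\beta_j$ for all $j$. Let

$$\mathcal P=\{P:\ \mathbb E_P[\mathsf b_j(X)]\le\beta_j\text{ for all }j\}.$$

We assume that some distribution meets all the constraints strictly. For one constraint this loses nothing, since a budget equal to the minimum cost gives an unconstrained problem on the cheapest letters.

Let $C=\max_{P\in\mathcal P}I(P,W)$, let $\Pi$ be the set of maximizers, and let $q$ be their common output distribution. Put

$$\imath(x;y)=\log\frac{W(y|x)}{q(y)},\qquad D(P)=\mathbb E_P[\imath(X;Y)],\qquad V(P)=\mathbb E_P\big[\mathrm{Var}[\imath(X;Y)|X]\big].$$

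Both $D$ and $V$ are linear in $P$. The optimality condition for $C$ says that $D\le C$ on $\mathcal P$. Since $\mathcal P$ contains a distribution of full support, $q$ is positive. The identity $I(P,W)=D(P)-D(PW\|q)$ gives

$$\Pi=\{P\in\mathcal F:PW=q\},\qquad\text{where }\ \mathcal F=\{P\in\mathcal P:D(P)=C\}.$$

The set $\mathcal F$ is a face of the polytope $\mathcal P$.

**Definition 1 (Conserved statistic).** Let $\mathcal S,\mathcal T\subseteq\mathcal P$. Consider pairs $(a,g)\in\mathbb R\times\mathbb R^{\mathcal B}$ with $\sum_yq(y)g(y)=0$, and write

$$u(x,y)=a\,(\imath(x;y)-C)+g(y).$$

The pair is *$(\mathcal S,\mathcal T)$-conserved* if

1. $\mathrm{Var}[u(x,Y)|X=x]=0$ for every letter $x$ used by a distribution in $\mathcal S$, and
2. $\mathbb E_P[u(X,Y)]=0$ for every $P\in\mathcal T$.

The dimension of the space of conserved pairs is denoted by $\nu(\mathcal S,\mathcal T)$.

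The first condition says that the noise cannot move $\sum_tu(x_t,Y_t)$. The second says that the encoder cannot move it by changing the type within $\mathcal T$. Note that $\nu$ counts pairs: a nonzero pair can give $u=0$ almost surely, as it does for the erasure channel.

**Theorem 1.**

(a) *If $\mathcal T$ is a face of $\mathcal P$ and $\mathcal S\subseteq\mathcal T$ meets $\Pi$, then $\nu(\mathcal S,\mathcal T)\le k+1$.*

(b) *Let $k=1$, with Lagrange multiplier $\lambda>0$, and let $\jmath=\imath-\lambda(\mathsf b-\beta)$ be the $\mathsf b$-tilted information density of [4]. Suppose that $P^\star\in\Pi$ uses every letter with $\mathbb E[\jmath|X=x]=C$, and that $\mathsf b$ is not constant on these letters. If $P^\star\in\mathcal S\subseteq\mathcal F$, then $\nu(\mathcal S,\mathcal F)=2-\varrho$, where*

$$\varrho=\mathrm{rank}\ \mathbb E_{P^\star}\big[\mathrm{Cov}[(\jmath,\mathsf b(X))\,|\,Y]\big].$$

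*Proof.* Appendix A. ∎

## III. Nonasymptotic bounds

The first bound is a form of Wolfowitz's converse [14], which is also the starting point of [4].

**Theorem 2 (Converse).** *For any $\mu:\mathcal B^n\to[0,\infty)$, a code with $M$ admissible codewords and average error probability at most $\epsilon$ satisfies*

$$1-\epsilon\le\max_{x^n\text{ admissible}}\mathbb P[W^n(Y^n|x^n)>\mu(Y^n)\mid x^n]+\frac1M\sum_{y^n}\mu(y^n).$$

*Proof.* Split the probability of correct decoding according to whether $W^n>\mu$. In the remaining part, bound $W^n$ by $\mu$ and sum the decoder's probabilities over the messages. ∎

The second is an expurgated form of the random coding union bound [3].

**Theorem 3 (Achievability).** *Let $\bar X^n$ be a random admissible word, let $\mathcal E\subseteq\mathcal A^n\times\mathcal B^n$, and put $\pi(x^n,y^n)=\mathbb P[W^n(y^n|\bar X^n)\ge W^n(y^n|x^n)]$. Suppose that for every $x^n$ in the support of $\bar X^n$,*

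$$\mathbb P[(x^n,Y^n)\in\mathcal E\mid x^n]+2(M-1)\,\mathbb E\big[\pi(x^n,Y^n)1\{(x^n,Y^n)\notin\mathcal E\}\mid x^n\big]\le\epsilon.\tag{2}$$

*Then some code with at least $M/2$ admissible codewords has maximal error probability at most $\epsilon$.*

*Proof.* Draw $M$ independent copies of $\bar X^n$ and decode by maximum likelihood, counting ties as errors. Condition on one codeword. By the union bound and Markov's inequality, with probability at least $\frac12$ its probability of error outside $\mathcal E$ is at most the second term of (2). Hence some codebook has at least $M/2$ codewords with error probability at most $\epsilon$. Discard the others. ∎

## IV. Asymptotic analysis

### A. Regular and exotic cases

Fix $0<\epsilon<1$ and let $z=-Q^{-1}(\epsilon)=\Phi^{-1}(\epsilon)$, where $\Phi=1-Q$ is the standard normal cdf. Let $\Pi_\epsilon$ be the set of maximizers of $zV(P)$ over $\Pi$, and let $V_\epsilon=\max_{\Pi_\epsilon}V$. In particular, $\Pi_{1/2}=\Pi$. Define

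$$\mathcal F_\epsilon=\begin{cases}\{P\in\mathcal F:V(P)=0\}&\text{if }z<0\text{ and }V_\epsilon=0,\\ \mathcal F&\text{otherwise.}\end{cases}$$

Extending the terminology of [3], we call the case *exotic* if $z>0$, $V_\epsilon=0$, and $V$ does not vanish identically on $\mathcal F$. Every other case is *regular*.

In the exotic case, let

$$\chi(P)=\Big(\sum_y\frac{(PW(y)-q(y))^2}{q(y)}\Big)^{1/2},\qquad\Gamma=\max_{P\in\mathcal F\setminus\Pi}\frac{V(P)}{\chi(P)}.$$

Lemma 2 in Appendix C shows that the maximum is attained, and that the function $h=(PW/q-1)/\chi(P)$ on $\mathcal B$ is the same for all maximizers. Put

$$\mathcal O=\{P\in\mathcal F:V(P)=\Gamma\chi(P)\},\qquad\mathcal G=\{P\in\mathcal F:V(P)=\Gamma\,\mathbb E_P[h(Y)]\}.$$

### B. The expansion

**Theorem 4.** *For every DMC with cost constraints as in Section II and every $0<\epsilon<1$, under either the average or the maximal error criterion,*

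$$\log M^\star(n,\epsilon,\beta)=\Psi_n+\kappa\log n+O(1),$$

*where $\Psi_n$ and $\kappa$ are as follows.*

(a) *In the regular case,*

$$\Psi_n=nC-\sqrt{nV_\epsilon}\,Q^{-1}(\epsilon),\qquad \kappa=\frac12-\frac{\nu(\Pi_\epsilon,\mathcal F_\epsilon)+\nu(\mathcal F_\epsilon,\mathcal F_\epsilon)}4.$$

(b) *In the exotic case,*

$$\Psi_n=nC+\frac32\Big(\frac{z^2\Gamma}4\Big)^{2/3}n^{1/3},$$

$$\kappa=\frac12-\frac{2\nu(\Pi,\mathcal G)+\nu(\mathcal O,\mathcal F)+\nu(\mathcal G,\mathcal F)+2\nu(\mathcal F,\mathcal F)}{12}.$$

*Proof.* For nearly optimal input types, the information density and the output counts jointly range over an ellipsoid of volume of order $n^{\kappa+(|\mathcal B|-1)/2}$ (Appendix C).

*Converse.* Appendix D applies Theorem 2 with a measure concentrated near a section of this ellipsoid. The use of non-product auxiliary measures for third-order terms goes back to [15] and [6].

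*Achievability.* Appendix E applies Theorem 3 to codewords whose type is itself random, chosen so that the type and the noise together fill the ellipsoid. ∎

**Corollary 5.** *The coefficient always satisfies $-\frac k2\le\kappa\le\frac12$. For each $k\ge1$, every multiple of $\frac14$ in this interval occurs with positive dispersion and a unique capacity-achieving input distribution. Under the assumptions of Theorem 1(b) with $P^\star\in\Pi_\epsilon$,*

$$\kappa=\frac{\varrho-1}2.\tag{3}$$

*Proof.* The bounds and (3) follow from Theorems 1 and 4. The examples below supply the values. ∎

**Example 1 (Positive channels).** Suppose that $C>0$ and all entries of $W$ are positive. Condition 1 of Definition 1 with $a\ne0$ would make the rows used at capacity equal. With $a=0$ it forces $g=0$. Hence $\kappa=\frac12$ for any number of constraints. This covers the binary symmetric channel with an active Hamming cost.

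**Example 2 (Z-channel).** Let $W(0|0)=1$, $0<W(0|1)<1$ and $\mathsf b(x)=x$. Take a positive $\beta$ below the cost of the unconstrained optimum. Only the output $0$ leaves the input uncertain, so $\varrho=1$ and $\kappa=0$. For all but countably many such $\beta$, this channel meets the three conditions quoted in [4, Remark 2] for $\theta(n)=\frac12\log n+O(1)$. Those conditions are therefore not sufficient.

**Example 3 (The values $-\frac12$ and $\pm\frac14$).** A letter $o$ of cost $0$ is received noiselessly. Four letters $(s_1,s_2)\in\{0,1\}^2$ of cost $1$ are received as $(s_1,s_2)$, $(s_1,?)$ or $(?,?)$, each with probability $\frac13$. Let $\beta=\frac12$.

The distribution $P^\star=(\frac12,\frac18,\frac18,\frac18,\frac18)$ gives

$$\mathbb E[\imath(x;Y)|X=x]=(1+\mathsf b(x))\log2\quad\text{for all }x.\tag{4}$$

So $P^\star$ is optimal, $\mathcal F$ consists of all distributions of cost $\frac12$, and $V(P^\star)=\frac13\log^22$. The pairs satisfying condition 1 are spanned by those that give

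$$u_1=1\{y\ne o\}-\tfrac12,\qquad u_2=\log W(y|x)+1\{y\ne o\}\log3.$$

Both satisfy condition 2, so $\kappa=-\frac12$.

Now add a letter $x'$ of cost $s$, received as $y'$ with probability $s$ and as $o$ otherwise. Choose $s\in(0,1)$ so that its binary entropy equals $-s\log(4q(y'))$. For either choice of $y'$ below, (4) still holds and the rows are linearly independent. Thus $P^\star$ remains the unique optimum, and $\mathcal F$ now uses $x'$. The statistic $u_1$ has mean zero on $\mathcal F$ but is random given $x'$.

- If $y'=(0,?)$, then $\mathbb E[u_2|x']=0$. Since $x'$ has two outputs, it imposes one linear equation in condition 1. Hence $\nu(\Pi,\mathcal F)=2$, $\nu(\mathcal F,\mathcal F)=1$ and $\kappa=-\frac14$.
- If $y'=(0,0)$, then $\mathbb E[u_2|x']=-s\log2$. Hence $\nu(\Pi,\mathcal F)=1$, $\nu(\mathcal F,\mathcal F)=0$ and $\kappa=\frac14$.

**Example 4 (Several constraints).** Start from the binary symmetric channel of Example 1 or a channel of Examples 2 and 3. Adjoin $j\le k-1$ noiseless letters with new outputs and zero cost. Constrain the frequency of each to be at most $\gamma$, and multiply the old budget by $1-j\gamma$. Let any remaining constraints be vacuous.

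For small $\gamma$ all $j+1$ multipliers are positive. The new $\Pi$ and $\mathcal F$ are the old ones rescaled, with mass $\gamma$ on each new letter. The values of $g$ at the new outputs are free parameters. So both dimensions increase by $j$, and $\kappa$ decreases by $j/2$.

*Remark 1.* The proof of Theorem 4 uses only two properties of the constraints. The set $\mathcal P$ is a polytope containing a distribution of full support, and

$$\text{the set of admissible types is within Hausdorff distance }O(1/n)\text{ of }\mathcal P.\tag{5}$$

To obtain (5), mix a given $P\in\mathcal P$ with a strictly feasible distribution, giving the latter weight a large constant times $1/n$, and round.

The theorem therefore also covers constant composition codes, with $\mathcal P=\{P\}$. If the bipartite graph of $W$ has $\ell$ components, then $\kappa=\frac{1-\ell}2$ when the nonzero entries of $W$ factor as $f_1(x)f_2(y)$, and $\kappa=\frac{2-\ell}2$ otherwise. These two losses correspond to the effects identified in [13].

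*Remark 2.* For an exotic channel without costs, Theorem 4 gives $\kappa=0,\frac14,\frac13$ for $\epsilon$ below, equal to and above $\frac12$. These values and the $n^{1/3}$ coefficient agree with [9], [10].

*Remark 3.* The bounded remainder need not converge. Take the noiseless binary channel with Hamming cost, $0<\beta<\frac12$ and maximal error $\epsilon<\frac12$. Then $M^\star=\sum_{j\le n\beta}\binom nj$, and the remainder is a constant minus $(n\beta-\lfloor n\beta\rfloor)\log\frac{1-\beta}\beta$, up to $o(1)$.

## V. Conclusion

Every unbounded term in the expansion of $\log M^\star$ has been identified for finite-alphabet channels with cost constraints. Each conserved statistic lowers the logarithmic term, by an amount that depends on how far rarely used letters can perturb it. We have not determined the bounded remainder, and the proofs do not cover infinite alphabets.

## Appendix A. Proof of Theorem 1

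(a) It suffices to show that the conserved pairs with $a=0$ form a space of dimension at most $k$. For such a pair let $f(x)=\mathbb E[g(Y)|X=x]$, restricted to the letters used in $\mathcal T$.

On these letters, the linear span of the face $\mathcal T$ is cut out by some of the equations $\sum_xP(x)(\mathsf b_j(x)-\beta_j)=0$. By condition 2, $f$ is therefore a combination of the functions $\mathsf b_j-\beta_j$.

Moreover $f$ determines $g$. Indeed, since $q>0$, each $y$ can be reached from a letter $x$ used in $\mathcal S$, and then $g(y)=f(x)$ by condition 1.

(b) Here $\mathcal F$ is the set of distributions on $\mathrm{supp}\,P^\star$ of cost exactly $\beta$. So $(a,g)$ is conserved if and only if $u=\alpha(\mathsf b(X)-\beta)$ almost surely under $P^\star$, for some $\alpha$, which is then unique.

The map $(a,g)\mapsto(a,\alpha)$ is a bijection onto the pairs for which $a\imath-\alpha\mathsf b$ is a function of $Y$. These form a space of dimension $2-\varrho$, because replacing $\imath$ by $\jmath$ is an invertible linear change. ∎

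## Appendix B. Auxiliary result on perturbed sums

From here on $n$ is large. The letters $K$ and $c$ denote positive constants that do not depend on $n$ or on the codeword, and may change from line to line.

We use a bound of Chen and Shao [16, Theorem 2.1]. Let $Y_1,\dots,Y_n$ be independent, and let $S=\sum_ts_t(Y_t)$ have centered summands and variance $\tau^2>0$. Let $R$ be a function of $Y^n$, and let $R_t$ be any function that does not depend on $Y_t$. Then

$$\sup_s|\mathbb P[S+R\le s]-\Phi(s/\tau)|\le\frac{6.1}{\tau^3}\sum_t\mathbb E|s_t|^3+\frac{\mathbb E|SR|+\sum_t\mathbb E|s_t(R-R_t)|}{\tau^2}.\tag{6}$$

**Lemma 1.** *Let $S$ be as above, with $\tau\ge0$ and $|s_t|\le K_*$. Let $G=\sum_tG_t(Y_t)$ be a sum of centered vectors with $|G_t|\le K_*$ and $\mathbb E|G|^2\le K_*$. Let $R=f(G)$, where $f(0)=0$ and*

$$|f(w)-f(w')|\le K_*(1+|w|+|w'|)\,|w-w'|.$$

*There are $K_0\ge1$ and $c_0>0$, depending only on $K_*$ and $\epsilon$, such that for all real $s$ and all $r\ge K_0$,*

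$$\mathbb P[s<S+R\le s+1]\le\frac{K_0}{1+\tau},\tag{7}$$

$$\mathbb P[S+R>z\tau+r]\le1-\epsilon-\frac{c_0r}{r+\tau},\qquad \mathbb P[S+R\le z\tau-r]\le\epsilon-\frac{c_0r}{r+\tau}.\tag{8}$$

*Proof.* The hypotheses give $\mathbb E|G|^4\le K$, so $\mathbb ER^2\le K$ and $\mathbb E|SR|\le K\tau$. Take $R_t=f(G-G_t)$. Then $|R-R_t|\le K(1+|G-G_t|)|G_t|$. Independence and the Cauchy–Schwarz inequality give

$$\sum_t\mathbb E|s_t(R-R_t)|\le K\sum_t\mathbb E[|s_t||G_t|]\le K\tau.$$

So the right side of (6) is at most $K/\tau$. This proves (7), which is trivial for $\tau\le1$.

Next, $\mathbb P[|S+R-z\tau|\ge r]\le K(1+\tau)^2/r^2$. This proves (8) when $r\ge K_1(1+\tau)$, for a large constant $K_1$.

Otherwise, taking $K_0\ge2K_1$, we have $\tau\ge1$ and $r/\tau\le2K_1$. Then $|\Phi(z\pm r/\tau)-\epsilon|\ge cr/\tau$. For large $K_0$ this is at least twice the error $K/\tau$ in (6), and (8) follows. ∎

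## Appendix C. The nearly optimal types

**Lemma 2.** *In the exotic case, $\Gamma$ is attained, $0<\Gamma<\infty$, and $h$ is well defined. The linear function*

$$\Theta(P)=\mathbb E_P[h(Y)]-V(P)/\Gamma$$

*is nonnegative on $\mathcal F$, so $\mathcal G$ is a face of $\mathcal P$. Moreover,*

$$\Pi\subseteq\mathcal O=\{P\in\mathcal G:PW=q(1+th)\text{ for some real }t\},\tag{9}$$

*and for such $P$ we have $t=\chi(P)$.*

*Proof.* The vectors $(PW-q,V(P))$, $P\in\mathcal F$, generate a polyhedral cone. Its section at second component $1$ is nonempty and closed. On that section the first component never vanishes, because $V=0$ on $\Pi$. The norm defining $\chi$ therefore has a positive minimum there, which is $1/\Gamma$.

Define $h$ from one maximizer. The function $\chi-V/\Gamma$ attains its minimum over $\mathcal F$, zero, at that point, and its affine tangent there is $\Theta$. Hence $\Theta\ge0$ on $\mathcal F$.

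By Cauchy–Schwarz, $V(P)/\Gamma\le\mathbb E_P[h(Y)]\le\chi(P)$ on $\mathcal F$. The equality case, together with $V\ge0$, gives (9), the value of $t$, and the uniqueness of $h$. ∎

A *weight vector* $p$ is a distribution on the vertices $v$ of $\mathcal P$. It represents $P=\sum_vp_vv$. For convex $\mathcal S\subseteq\mathcal P$, let $[\mathcal S]$ be the smallest face containing $\mathcal S$. A relative interior point of $\mathcal S$ has a weight vector that is positive exactly on the vertices of $[\mathcal S]$.

Assign to each vertex a number $N_v$, given by the first set in the relevant row that contains it:

| $N_v$ | $n$ | $n^{2/3}$ | $n^{1/2}$ | $n^{1/3}$ | $1$ |
|---|---|---|---|---|---|
| regular | $[\Pi_\epsilon]$ | | $\mathcal F_\epsilon$ | | $\mathcal P$ |
| exotic | $[\Pi]$ | $[\mathcal O]$ | $\mathcal G$ | $\mathcal F$ | $\mathcal P$ |

Put $L_v=\min\{N_v,\sqrt n\}$. Fix a weight vector $p^\star$, positive exactly on $[\Pi_\epsilon]$, that represents some $P^\star\in\Pi_\epsilon$.

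We next define a central weight vector $\bar p$. In the regular case, $\bar p=p^\star$. In the exotic case, let $p^\circ$ be positive exactly on $[\mathcal O]$ and represent a relative interior point $P^\circ$ of $\mathcal O$. Then $\chi(P^\circ)>0$, and we set

$$\delta=\Big(\frac{z^2\Gamma}{4n}\Big)^{1/3},\qquad\bar p=p^\star+\frac\delta{\chi(P^\circ)}(p^\circ-p^\star).$$

Let $\bar P$ be the distribution represented by $\bar p$, and let $q_n=\bar PW$. Thus $q_n=q$ in the regular case and $q_n=q(1+\delta h)$ in the exotic case. In both cases $n\bar p_v\asymp N_v$ if $N_v>\sqrt n$, and $\bar p_v=0$ otherwise.

Let $d=|\mathcal B|$. We identify output distributions with their first $d-1$ coordinates. Define $D_n$ and $V_n$ as $D$ and $V$, with $q_n$ in place of $q$, and put

$$\psi(P)=nD_n(P)+z\sqrt{nV_n(P)},\qquad\eta=\sqrt n\,|PW-q_n|,\qquad\Lambda=\sum_v\frac{np_v}{N_v}.$$

Changing $P$ by $O(1/n)$ changes $\psi$ by $O(1)$.

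**Lemma 3.**

(a) *Every weight vector satisfies $\psi(P)\le\Psi_n+K(1+\eta)-c\sqrt\Lambda$.*

(b) *Let $e_v$ be the point mass at $v$. For any numbers $T_v\in[1,2]$,*

$$p=\bar p+\frac1n\sum_vT_vL_v(e_v-p^\star)\tag{10}$$

*is a weight vector with $np_v\asymp N_v$ for all $v$, $\eta\le K$, and $\psi(P)\ge\Psi_n-K$.*

*Proof.* We use Hoffman's bound [17]: the distance from a weight vector to a nonempty set of weight vectors defined by fixed linear equations is at most $K$ times the violation of those equations.

Write $\Delta=C-D(P)$ and $\zeta=|PW-q|+\Delta$. Then $P$ is within $K\zeta$ of $\Pi$, and $p_v\le K\Delta$ for $v\notin\mathcal F$. For (10), the claims about $np_v$ and $\eta$ are immediate, and so is $n\Delta\le K$.

*Regular case.* Here $\psi=nC-n\Delta+z\sqrt{nV(P)}$. Let $\omega=|V(P)-V_\epsilon|$ if $z\ne0$, and $\omega=0$ if $z=0$. Hoffman's bound gives $p_v\le K(\zeta+\omega)$ for $v\notin[\Pi_\epsilon]$.

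Suppose first that $z<0$ and $V_\epsilon=0$. Then $p_v\le K(\Delta+\omega)$ for $v\notin\mathcal F_\epsilon$, so $\Lambda\le K(1+\eta+n\Delta+n\omega)$. Since $\psi=\Psi_n-n\Delta-|z|\sqrt{n\omega}$, part (a) follows.

In the other regular cases $\mathcal F_\epsilon=\mathcal F$, so $\Lambda\le K(1+\eta+n\Delta+\sqrt n\,\omega)$. It is then enough to show that

$$\psi\le\Psi_n+K(1+\eta)-c\,(n\Delta+\sqrt n\,\omega).\tag{11}$$

- If $z=0$, this is immediate.
- If $z\ne0$ and $V_\epsilon>0$, then $z(V-V_\epsilon)\le0$ on $\Pi$. Hence $z(V(P)-V_\epsilon)\le K\zeta$, and so $z(V(P)-V_\epsilon)\le2K\zeta-|z|\omega$. Divide by $\sqrt{V(P)}+\sqrt{V_\epsilon}$, which lies between two positive constants, and use $\sqrt n\,\zeta=\eta+\sqrt n\,\Delta$.
- If $z>0$ and $V_\epsilon=0$, then $V$ vanishes on $\mathcal F$. Hence $\omega\le K\Delta$ and $z\sqrt{n\omega}\le K+n\Delta/2$.

This proves (11). For (b), note that (10) gives $nV(P)=nV(P^\star)+O(\sqrt n)$. If $z\ne0$ and $V_\epsilon=0$, it gives $nV(P)=O(1)$, because $V$ vanishes on $\mathcal F_\epsilon$. In each case $\psi=\Psi_n+O(1)$.

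*Exotic case.* Expand $\log(1+\delta h)$, using $\sum_yq(y)h(y)^2=1$ and $n\delta^3=O(1)$. This gives

$$nD_n(P)=nD(P)-n\delta\,\mathbb E_P[h(Y)]+\tfrac12n\delta^2+O(1+\eta).$$

Treating letters of zero and of positive variance separately gives $V_n(P)=V(P)+O(\delta V(P)+\delta^2)$. Since $V(P)\le K\zeta$,

$$n\delta V_n(P)=n\delta V(P)+O(1+\eta+n^{1/3}\Delta).$$

Let $\rho=\sqrt{n\Gamma\delta}$, so that $z\rho/2=n\delta^2$ and $z/(2\rho)=\delta/\Gamma$. Also $\Psi_n=nC+\frac32n\delta^2$. The identity $2\rho x=\rho^2+x^2-(x-\rho)^2$, with $x=\sqrt{nV_n(P)}$, now yields

$$\psi=\Psi_n-n\Delta-n\delta\,\Theta(P)-\frac z{2\rho}\big(\sqrt{nV_n(P)}-\rho\big)^2+O(1+\eta+n^{1/3}\Delta).\tag{12}$$

Let $\Lambda'=\sum_{v\notin\mathcal G}np_v/N_v$. Evaluating $\Delta$ and $\Theta$ at the vertices, we obtain $\psi\le\Psi_n+K(1+\eta)-c\Lambda'$.

Hoffman's bound gives $p_v\le K\zeta$ for $v\notin[\Pi]$. Applied to (9), it gives

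$$p_v\le K\Big(|PW-q_n|+\sum_{v'\notin\mathcal G}p_{v'}\Big)\quad\text{for }v\notin[\mathcal O].$$

Use the first estimate when $N_v=n^{2/3}$ and the second when $N_v=n^{1/2}$. The result is $\Lambda\le K(1+\eta+\Lambda')$, which proves (a).

For (10) we have $n\delta\,\Theta(P)=O(1)$, since $\Theta$ vanishes on $\mathcal G$ and $L_v\le n^{1/3}$ off $\mathcal G$. Also $nV_n(P)=\rho^2+O(\sqrt n)$, so the squared term in (12) is $O(n/\rho^3)=O(1)$. This proves (b). ∎

Label the outputs $1,\dots,d$, and define

$$\xi(x,y)=\Big(\imath(x;y)-C,\ \big(1\{y=j\}-q(j)\big)_{j<d}\Big)\in\mathbb R^d.$$

Let $m(P)=\mathbb E_P[\xi]$ and $\Sigma(P)=\mathbb E_P[\mathrm{Cov}[\xi|X]]$. Note that $m(P^\star)=0$. Put

$$H_0=I+\sum_vN_v\Sigma(v),\qquad H_1=H_0+\sum_vL_v^2\,m(v)m(v)^{\mathsf T}.$$

**Lemma 4.** $\sqrt{\det H_1}\asymp n^{\kappa+(d-1)/2}$.

*Proof.* Write $H_1=I+\sum_jn^{2\alpha_j}B_j$, with fixed positive semidefinite $B_j$ and $0\le\alpha_j\le\frac12$. For $0\le\alpha<\frac12$, let $\mathcal K_\alpha$ be the common kernel of the $B_j$ with $\alpha_j>\alpha$.

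On unit vectors in $\mathcal K_\alpha$, the form $H_1$ is $O(n^{2\alpha})$. On unit vectors in $\mathcal K_\alpha^\perp$, it is at least $cn^{2\alpha'}$, where $\alpha'$ is the smallest $\alpha_j$ above $\alpha$. The min-max principle thus fixes the order of every eigenvalue, and

$$\tfrac12\log\det H_1=\log n\int_0^{1/2}(d-\dim\mathcal K_\alpha)\,d\alpha+O(1).$$

Linear functionals of $\xi$ are the pairs of Definition 1, and the sets $\mathcal S$ and $[\mathcal S]$ use the same letters.

In the regular case, $\dim\mathcal K_\alpha$ is therefore $\nu(\mathcal F_\epsilon,\mathcal F_\epsilon)$ for $\alpha<\frac14$ and $\nu(\Pi_\epsilon,\mathcal F_\epsilon)$ afterwards. In the exotic case it takes the values $\nu(\mathcal F,\mathcal F)$, $\nu(\mathcal G,\mathcal F)$, $\nu(\mathcal O,\mathcal F)$, $\nu(\Pi,\mathcal G)$ in turn, changing at $\frac16,\frac14,\frac13$. ∎

Both parts of Theorem 4 use the statistic $Z=(J,U)$, where

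$$J=\sum_t\log\frac{W(y_t|x_t)}{q_n(y_t)},\qquad U=\Big(\sum_t1\{y_t=j\}-nq_n(j)\Big)_{j<d}.$$

Up to a constant vector, $Z=A\sum_t\xi(x_t,y_t)$. Here $A$ has bounded entries and differs from the identity only in the off-diagonal entries of its first row.

Since $q_n$ is bounded away from zero, Stirling's formula and the Pinsker and $\chi^2$ bounds on relative entropy give, for every attainable $w$,

$$c\,e^{-K|w|^2/n}\le n^{(d-1)/2}\,q_n^n[U=w]\le K\,e^{-c|w|^2/n}.\tag{13}$$

## Appendix D. Proof of the converse part of Theorem 4

It suffices to treat average error. Let $H=AH_1A^{\mathsf T}$, $\|w\|^2=w^{\mathsf T}H^{-1}w$ and $\sigma^2=H_{11}$. Then $\det H=\det H_1$, $\sigma\ge1$, $\|w\|\le K|w|$ and $\|(1,0,\dots,0)\|\le1$.

The mean of $Z$ is an affine function of the input type. Let $\bar Z$ be its value at $\bar P$. For constants $\Omega$ and $K_2$ chosen below, put $t_n=\Psi_n+K_2$ and

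$$\mu(y^n)=q_n^n(y^n)\,\frac{\exp(t_n+\Omega|U|/\sqrt n)}{(1+\|(t_n,U)-\bar Z\|)^d}.$$

*Step 1: the total mass.* By (13), $q_n^n[U=w]\,e^{\Omega|w|/\sqrt n}\le Kn^{-(d-1)/2}$.

Let $H'$ be the Schur complement of $H_{11}$, so that $\det H'=\det H/\sigma^2$. For a suitable $w_0$,

$$\|(t_n,w)-\bar Z\|\ge|H'^{-1/2}(w-w_0)|.$$

The left side changes by $O(1)$ as $w$ ranges over a unit cube. Comparing the lattice sum with an integral over $\mathbb R^{d-1}$ gives

$$\sum_w(1+\|(t_n,w)-\bar Z\|)^{-d}\le K\sqrt{\det H'}.$$

By Lemma 4,

$$\sum_{y^n}\mu(y^n)\le Ke^{t_n}n^\kappa/\sigma.\tag{14}$$

*Step 2: moments.* Fix an admissible $x^n$. By (5), its type is within $O(1/n)$ of some $P\in\mathcal P$. Fix a weight vector $p$ for $P$, and let $B=1+\Lambda+\eta$ and $\tau^2=\mathrm{Var}\,J$.

Since $n\Sigma(P)\preceq\Lambda H_1$, we have $\mathrm{Cov}\,Z\preceq K(1+\Lambda)H$. Hence

$$\mathbb E\|Z-\mathbb EZ\|^2\le KB,\qquad\tau\le K\sigma\sqrt{1+\Lambda}.\tag{15}$$

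We also claim that

$$\|\mathbb EZ-\bar Z\|\le KB.\tag{16}$$

Indeed, $\mathbb EZ-\bar Z=A\sum_vn(p_v-\bar p_v)m(v)+O(1)$, and $\|Am(v)\|\le1/L_v$. The vertices with $N_v<\sqrt n$ have $\bar p_v=0$. They contribute at most $\Lambda$ in the norm $\|\cdot\|$, and at most $K\sqrt n\,\Lambda$ in Euclidean norm.

Let $w$ be the sum of $n(p_v-\bar p_v)m(v)$ over the other vertices. These lie in $\mathcal F$, so the first coordinate of $w$ is zero. Its remaining coordinates equal $n(PW-q_n)$ minus the contribution just bounded. Thus $|w|\le K\sqrt n\,B$. Since $w$ lies in the span of fixed vectors $m(v)$ with $L_v=\sqrt n$, we get $\|Aw\|\le K|w|/\sqrt n$. This proves (16).

*Step 3: the threshold event.* Let $\alpha=\Omega|U|/\sqrt n$ and $\alpha'=d\log(1+\|Z-\bar Z\|)$. If $W^n(Y^n|x^n)>\mu(Y^n)$, the triangle inequality gives

$$J-t_n>\alpha-\alpha'-d\log(1+|J-t_n|)\ge\alpha-\alpha'-\tfrac12|J-t_n|-K.$$

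Whatever the sign of $J-t_n$, this implies $J-t_n>\frac23\alpha-2\alpha'-K$.

By (16), $\alpha'\le d\log(KB)+d\|Z-\mathbb EZ\|/B$. So the event implies

$$J+R>t_n+\tfrac23\Omega\eta-2d\log B-K(1+\Omega),\tag{17}$$

where

$$R=\Omega\,\frac{|U-\mathbb EU|}{\sqrt n}+2d\,\frac{\|Z-\mathbb EZ\|}B.$$

By (15), Lemma 1 applies, uniformly in $x^n$, with

$$S=J-\mathbb EJ,\qquad G=\big((U-\mathbb EU)/\sqrt n,\ H^{-1/2}(Z-\mathbb EZ)/B\big).$$

Lemma 3(a) gives $\mathbb EJ+z\tau\le\Psi_n+K(1+\eta)-c\sqrt\Lambda$. With the same $c$, we have $2d\log B\le2d\eta+\frac c2\sqrt\Lambda+K$.

Choose $\Omega$ large enough to absorb the multiples of $\eta$. This fixes the constant $K_0$ of Lemma 1. Then choose $K_2$ so large that the right side of (17) is at least $\mathbb EJ+z\tau+r$, where $r=K_0+\frac c2\sqrt\Lambda$.

By (15), $\tau\le K\sigma r$. Hence (8) gives

$$\mathbb P[W^n(Y^n|x^n)>\mu(Y^n)\mid x^n]\le1-\epsilon-c/\sigma.$$

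Theorem 2 and (14) now give $c/\sigma\le Ke^{t_n}n^\kappa/(\sigma M)$. That is, $\log M\le\Psi_n+\kappa\log n+O(1)$. ∎

## Appendix E. Proof of the achievability part of Theorem 4

It suffices to treat maximal error. Draw the $T_v$ independently and uniformly from $[1,2]$, and form $p$ by (10). Using (5), round $P$ to an admissible type within $O(1/n)$. Let $X^n$ be uniform on that type class, and let $Y^n$ be the channel output.

*Step 1: a local bound given the type.* Condition on $T=(T_v)$ and on $X^n$. Split the positions into two groups, dividing the occurrences of each letter as evenly as possible. Let $Z'$ and $Z''$ be the centered sums of $\xi$ over the two groups. They are independent. Since $np_v\asymp N_v$,

$$cH_0\preceq I+\mathrm{Cov}\,Z'\preceq KH_0,$$

and the same holds for $Z''$.

For independent copies $\xi,\xi'$ of a summand, the squared modulus of its characteristic function is $\mathbb E\cos(\theta\cdot(\xi-\xi'))$. As $\xi$ is bounded, there is a constant $c_1>0$ such that

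$$|\mathbb Ee^{i\theta\cdot Z'}|\le Ke^{-c\,\theta^{\mathsf T}H_0\theta}\quad\text{for }|\theta|\le c_1.$$

Esseen's inequality [18, Lemma 7.17] bounds the probability of any unit ball by a constant, depending on $c_1$ and $d$, times the integral of the left side over $|\theta|\le c_1$. So $Z'$ lies in any given unit ball with probability at most $K/\sqrt{\det H_0}$.

Bernstein's inequality gives $\mathbb P[|H_0^{-1/2}Z'|\ge r]\le Ke^{-cr}$. Both bounds also hold for $Z''$.

If $|Z'+Z''-w|\le1$, then one of $|H_0^{-1/2}Z'|$ and $|H_0^{-1/2}Z''|$ is at least $(|H_0^{-1/2}w|-1)/2$. Apply the tail bound to that group and the ball bound to the other:

$$\mathbb P[|Z'+Z''-w|\le1]\le\frac{K\exp(-c|H_0^{-1/2}w|)}{\sqrt{\det H_0}}.\tag{18}$$

*Step 2: averaging over the type.* The conditional mean of $\sum_t\xi(X_t,Y_t)$ is

$$nm(\bar P)+\sum_vT_vL_vm(v)+O(1).$$

Let $F$ be the matrix with columns $L_vH_0^{-1/2}m(v)$. Then

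$$\frac{\det H_1}{\det H_0}=\det(I+F^{\mathsf T}F)=\sum_{\mathcal I}\det(F_{\mathcal I}^{\mathsf T}F_{\mathcal I}),$$

where $\mathcal I$ runs over the sets of columns and the empty set contributes $1$.

Choose $\mathcal I$ with the largest term and fix the $T_v$ outside it. Integrating over the remaining $T_v$ gives, for every $w$,

$$\mathbb E\,e^{-c|w-FT|}\le K\det(F_{\mathcal I}^{\mathsf T}F_{\mathcal I})^{-1/2}\le K\sqrt{\frac{\det H_0}{\det H_1}}.$$

The event $\{s\le J<s+1,\ U=w\}$ confines $\sum_t\xi$ to a unit ball. So (18) and Lemma 4 give, for all $s$ and $w$,

$$\mathbb P[s\le J<s+1,\ U=w]\le Kn^{-\kappa-(d-1)/2}.\tag{19}$$

*Step 3: the pairwise error probability.* Let $\bar X^n$ be an independent copy of $X^n$, and fix $y^n$ with $U(y^n)=w$. A change of measure gives

$$\mathbb P[s\le J(\bar X^n,y^n)<s+1]\le e^{-s}\,\frac{\mathbb P[s\le J<s+1,\ Y^n=y^n]}{q_n^n(y^n)}.$$

The ensemble is permutation invariant, so the last ratio equals

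$$\frac{\mathbb P[s\le J<s+1,\ U=w]}{q_n^n[U=w]}.$$

Apply (13) and (19), and sum over $s=J(x^n,y^n)+j$ for $j\ge0$. We obtain

$$\pi(x^n,y^n)\le Kn^{-\kappa}\exp(-J+K|U|^2/n).$$

For $x^n$ in the ensemble, Lemma 3(b) gives $|\mathbb E[U|x^n]|\le K\sqrt n$. Hence, for a constant $K_3$,

$$\pi(x^n,y^n)\le Kn^{-\kappa}e^{-J'},\qquad J'=J-\frac{K_3}n\,|U-\mathbb E[U|x^n]|^2.\tag{20}$$

*Step 4: the code size.* Fix $x^n$ in the ensemble and let $\tau^2=\mathrm{Var}[J|x^n]$. Lemma 1 applies to $J'-\mathbb E[J|x^n]$, with $G=(U-\mathbb E[U|x^n])/\sqrt n$.

By Lemma 3(b), there is a constant $K_4$ such that $t_n'=\Psi_n-K_4$ is at most $\mathbb E[J|x^n]+z\tau-K_0$ for all such $x^n$. From (8) and (7), respectively,

$$\mathbb P[J'\le t_n'\mid x^n]\le\epsilon-\frac c{1+\tau},\qquad\mathbb E\big[e^{t_n'-J'}1\{J'>t_n'\}\mid x^n\big]\le\frac K{1+\tau}.$$

Take $\mathcal E=\{J'\le t_n'\}$ and $M=\lceil\gamma n^\kappa e^{t_n'}\rceil$. By (20), the left side of (2) is at most

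$$\epsilon-\frac{c-K\gamma}{1+\tau}.$$

This is at most $\epsilon$ for a small constant $\gamma>0$. Theorem 3 gives $\log M^\star\ge\Psi_n+\kappa\log n-O(1)$. ∎

## References

[1] V. Strassen, "Asymptotische Abschätzungen in Shannons Informationstheorie," *Trans. Third Prague Conf. Information Theory*, 1962.

[2] M. Hayashi, "Information spectrum approach to second-order coding rate in channel coding," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[3] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[4] V. Kostina and S. Verdú, "Channels with cost constraints: strong converse and dispersion," *IEEE Trans. Inf. Theory*, vol. 61, 2015; arXiv:1401.5124.

[5] Y. Polyanskiy, *Channel coding: non-asymptotic fundamental limits*, Ph.D. thesis, Princeton University, 2010.

[6] M. Tomamichel and V. Y. F. Tan, "A tight upper bound for the third-order asymptotics for most discrete memoryless channels," arXiv:1212.3689.

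[7] P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," arXiv:1311.0181.

[8] Y. Altuğ and A. B. Wagner, "The third-order term in the normal approximation for singular channels," arXiv:1309.5126.

[9] Z. Baghali Khanian, M. Hayashi, D. Leung, F. Salek, and G. Smith, "Joint source–channel coding over classical–quantum channels: second-order asymptotics and logarithmic terms," arXiv:2612.47863.

[10] Fang and Song, "Second-order entanglement-assisted classical capacity," arXiv:2612.20511.

[11] P. Moulin, "The log-volume of optimal constant-composition codes for memoryless channels, within O(1) bits," *Proc. IEEE ISIT*, 2012.

[12] V. Y. F. Tan and M. Tomamichel, "The third-order term in the normal approximation for the AWGN channel," arXiv:1311.2337.

[13] J. Scarlett, A. Martinez, and A. Guillén i Fàbregas, "Refinements of the third-order term in the fixed error asymptotics of constant-composition codes," *Proc. IEEE ISIT*, 2015.

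[14] J. Wolfowitz, "Notes on a general strong converse," *Information and Control*, vol. 12, 1968.

[15] Y. Polyanskiy, "Saddle point in the minimax converse for channel coding," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[16] L. H. Y. Chen and Q.-M. Shao, "Normal approximation for nonlinear statistics using a concentration inequality approach," *Bernoulli*, vol. 13, 2007.

[17] A. J. Hoffman, "On approximate solutions of systems of linear inequalities," *J. Res. Nat. Bur. Standards*, vol. 49, 1952.

[18] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.
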